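\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ex}{\mathcal O_M}

\begin{document}
\title[Quotients of prescribed growth]{Quotients of prescribed growth for group actions with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-elementary group $G$ act properly on a proper geodesic space with a contracting element. We prove that either some proper quotient has the same growth rate $\delta_G$ as $G$, or every number in an interval $[\delta_G-\varepsilon,\delta_G]$ is the growth rate of a quotient. The second conclusion also holds for every word metric on a finitely generated acylindrically hyperbolic group. In particular, the growth rates of $k$-generated groups fill an interval for each $k\ge2$.

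The proof rests on nearly matching upper and lower bounds for the loss of growth caused by one relator, uniform over a family of small cancellation quotients. Applications are given to mapping class groups and to products.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ act properly by isometries on a proper geodesic space $(X,d)$ with basepoint $o$, and write $|g|=d(o,go)$. A quotient $Q=G/N$ acts on $X/N$, where $q\in Q$ moves the basepoint by $|q|=\min\{|g|:g\in q\}$. Its \emph{growth rate} is
$$\delta_Q=\limsup_{t\to\infty}\frac{\log\sharp B_Q(t)}{t},\qquad B_Q(t)=\{q\in Q:|q|\le t\}.$$
We study the set
$$\Spec(G,X)=\{\delta_{G/N}:N\lhd G\}\subset[0,\delta_G].$$
The quotient is \emph{proper} if $N$ is infinite. The action is \emph{growth tight} \cite{GH} if every proper quotient has growth rate less than $\delta_G$. Growth tightness is known for the following actions of non-elementary (that is, not virtually cyclic) groups:
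\begin{enumerate}
\item hyperbolic groups on their Cayley graphs \cite{AL};
\item statistically convex-cocompact (SCC) actions with a contracting element, including mapping class groups on Teichm\"uller spaces \cite{ACT,Y1,Y2};
\item acylindrically hyperbolic groups on their locally finite Cayley graphs \cite{DY2}.
\end{enumerate}
The loss of growth can nevertheless be arbitrarily small. After work of Shukhov \cite{Sh}, Ollivier \cite{Oll}, Coulon \cite{Cou} and Yang \cite{Y3} on free, hyperbolic and relatively hyperbolic groups, He, Liu and Yang obtained the following general result.

\begin{thm}[{\cite[Theorem 1.2]{HLY}}]\label{old}
If $G$ is non-elementary and the action has a contracting element, then $\delta_G$ is a limit of growth rates of proper quotients.
\end{thm}

Ding and Yang \cite[Theorem C]{DY1} recently proved the same statement for all word metrics on finitely generated acylindrically hyperbolic groups. These results produce a sequence of growth rates, with no control of its exact values. For free groups, Erschler \cite{Er} showed that $\Spec$ has the cardinality of the continuum. To our knowledge, it was not known to have an interior point even in that case. (The corresponding problem for subgroups is studied in \cite{CLWY}.)

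Our main result replaces the sequence by an interval.

\begin{thm}\label{main}
Let a non-elementary group $G$ act properly on a proper geodesic space $X$ with a contracting element. If the action is growth tight, then $\delta_G<\infty$ and there is $\varepsilon>0$ such that
$$[\delta_G-\varepsilon,\delta_G]\subset\Spec(G,X).$$
\end{thm}

For cocompact actions no contracting element is needed.

\begin{thm}\label{main2}
Let an acylindrically hyperbolic group $G$ act properly and cocompactly on a proper geodesic space $X$, for instance on its Cayley graph for any finite generating set. Then $[\delta_G-\varepsilon,\delta_G]\subset\Spec(G,X)$ for some $\varepsilon>0$.
\end{thm}

\begin{rmk}
If an action is not growth tight, some proper quotient has growth rate exactly $\delta_G$. Thus Theorem \ref{main} implies Theorem \ref{old}. Likewise Theorem \ref{main2} implies the approximation statement of \cite{DY1}, although our quotients are not of the form $G/\langle\langle h^n\rangle\rangle$ used in those papers.

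Growth tightness cannot be dropped from Theorem \ref{main}: in \S\ref{example} we give an action with a contracting element and $\Spec=\{0,1\}$. Nor can the interval be $[0,\delta_G]$ in general. For a word metric on a group with property (T), a Kazhdan constant bounds the growth rates of all infinite quotients away from $0$.
\end{rmk}

We now give applications. The first is Theorem \ref{main2} for a free group.

\begin{cor}
For each $k\ge2$ there is $\varepsilon>0$ such that every $\lambda\in[2k-1-\varepsilon,2k-1]$ equals $\lim_n\sharp B(n)^{1/n}$ for the word metric of some group with $k$ given generators.
\end{cor}

The action of the mapping class group on Teichm\"uller space has contracting elements \cite{Min}, is growth tight \cite{ACT}, and has growth rate $6g-6$ in genus $g$ \cite{ABEM}. Hence:

\begin{cor}
For $g\ge2$, every number less than and sufficiently close to $6g-6$ is the growth rate, for the Teichm\"uller metric, of a proper quotient of the mapping class group of the closed orientable surface of genus $g$.
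\end{cor}

Theorem \ref{main2} applies to the word metrics of these groups and of $\mathrm{Out}(F_n)$, $n\ge2$, and to non-elementary CAT(0) groups with a rank-one element. It also strengthens the product theorem of \cite{HLY}.

\begin{thm}\label{product}
Let $G_i\curvearrowright X_i$, $1\le i\le n$, be as in Theorem \ref{main2}. Let $G=\prod G_i$ act on $\prod X_i$ with the $L^p$-metric, $1\le p\le\infty$. Then every number less than and sufficiently close to $\delta_G$ is the growth rate of a quotient $\prod G_i/N_i$ with all $N_i$ infinite.
\end{thm}

We end the introduction with an outline. Section \ref{S2} reduces both main theorems to a statement about length functions, and Section \ref{S6} treats products. The proof itself has three steps, in Sections \ref{S3}, \ref{S4} and \ref{S5}.
\begin{enumerate}
\item As in \cite{Y2,HLY}, we build a free semigroup with growth rate close to $\delta_G$. We make it rigid: translates of its paths that fellow travel in an auxiliary hyperbolic graph must coincide.
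\item We take relators in this semigroup and describe bigons in the resulting small cancellation quotients, with constants independent of the quotient.
\item We show that a random relator of length $R$ lowers the growth rate by roughly $e^{-\delta_GR/2}$. Random relators were used to control growth in \cite{Oll}. Our lower bound on the loss comes from the reverse Sauer inequality \cite{BR}. Since exponentially many relators of each length are available, their total effect exceeds that of one slightly shorter relator. A greedy choice then reaches any prescribed value near $\delta_G$.
\end{enumerate}

\section{Preliminaries}\label{S2}
We write $P_Q(s)=\sum_{q\in Q}e^{-s|q|}$, whose critical exponent is $\delta_Q$. The growth rate of a subset $E\subset G$ is $\delta(E)$, and $N_M(\cdot)$ is the closed $M$-neighborhood. If $\pi_Y$ is the nearest point projection to $Y$, we put $d_Y(U,V)=\diam(\pi_Y(U)\cup\pi_Y(V))$.

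A set $Y$ is \emph{$C$-contracting} if every geodesic at distance at least $C$ from $Y$ has projection of diameter at most $C$. An element $h$ is \emph{contracting} if $n\mapsto h^no$ is a quasi-geodesic with contracting image. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. Such a group contains a free group of rank two, so $\delta_G>0$.

\subsection{An auxiliary hyperbolic graph}
For $M>0$, let $\Ex$ consist of the elements $g$ such that either $|g|\le2M+1$, or some nontrivial geodesic from $N_M(o)$ to $N_M(go)$ has interior disjoint from $N_M(Go)$.

\begin{lemma}\label{cut}
Let $\gamma:[0,|g|]\to X$ be a geodesic from $o$ to $go$. There are times $0=t_0\le\dots\le t_k=|g|$ and elements $1=g_0,\dots,g_k=g$ such that $k\le2|g|+2$, $d(\gamma(t_i),g_io)\le M$ and $g_{i-1}^{-1}g_i\in\Ex$.
\end{lemma}
\begin{proof}
Assume $|g|>0$, the other case being trivial. Consider the closed set of times at which $\gamma$ lies in $N_M(Go)$. Let $t_{i+1}$ be the last such time in $(t_i,t_i+1]$ if there is one, and the first such time after $t_i$ otherwise. Then $t_{i+2}>t_i+1$ whenever $t_{i+2}$ is defined.
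\end{proof}

\begin{lemma}\label{graph}
Under the hypotheses of either main theorem, there are $M>0$ and a hyperbolic Cayley graph $\Gamma$ of $G$, possibly locally infinite, such that the action on $\Gamma$ is acylindrical and non-elementary, and $\Ex$ is bounded in $\Gamma$. In the cocompact case $\Ex$ can be taken finite.
\end{lemma}
\begin{proof}
In the cocompact case choose $M$ with $N_M(Go)=X$, and take $\Gamma$ from \cite[Theorem 1.2]{Os2}.

Otherwise let $h$ be contracting, $E(h)$ its maximal virtually cyclic subgroup, and $Y_0=E(h)o$. The translates of $Y_0$ are $M$-contracting for some $M>0$ and satisfy the projection complex axioms \cite[Lemma 4.1]{HLY}. If $g\in\Ex$, then $d_Y(o,go)$ is bounded independently of $g$ and of the translate $Y$, because $Y\subset Go$. So for large $K$, the vertices $Y_0$ and $gY_0$ are equal or adjacent in the projection complex $\mathcal P_K$ of \cite[\S\S3--4]{BBFS}.

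The common stabilizer of two distinct translates is a finite subgroup of a conjugate of $E(h)$, so it has bounded order. By \cite[Theorem 1.1]{BBFS}, $\mathcal P_K$ is a quasi-tree on which $G$ acts acylindrically. The action is non-elementary by \cite[Theorem 3.10]{BBFS}, applied to $h^{ip}gh^{ip}$, $i=0,1,2$, with $g\notin E(h)$ and $p$ large. As $G$ is transitive on vertices, $\mathcal P_K$ is equivariantly quasi-isometric to a Cayley graph $\Gamma$.
\end{proof}

Let $\|\cdot\|$ and $d_\Gamma$ be the word length and metric of $\Gamma$. We also write $\|\cdot\|$ for the induced word length on quotients. The two lemmas give a constant $C$ with
\begin{equation}\tag{H1}
\|g\|\le C(|g|+1)\qquad(g\in G).
\end{equation}

\subsection{A uniform lower bound for balls}
The next argument is modelled on the Simon--Lieb inequality of statistical mechanics; compare also \cite[\S5]{Y2}.

\begin{lemma}\label{lower}
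If $\delta(\Ex)<\delta_G$, then $\delta_G<\infty$, and there are $0<\kappa<s_0<\delta_G$ and $c_0>0$ such that every quotient $Q$ with $\delta_Q\ge s_0$ satisfies
\begin{equation}\tag{H2}
\sum_{q\in B_Q(t)}e^{-\delta_Q|q|-\kappa(t-|q|)}\ge c_0\qquad(t\ge0).
\end{equation}
\end{lemma}
\begin{proof}
Choose $\delta(\Ex)<s_1<s_1+\kappa<s_0<\delta_G$. For $t\le2M$ the identity alone gives a lower bound, so let $t\ge2M$.

Given $q$ with $|q|>t$, apply Lemma \ref{cut} to a lift of the same length, and cut at the last index with $t_i\le t-M$. This writes $q=y\bar zy'$ with $y\in B_Q(t)$, $z\in\Ex$ and
$$|y|+|z|+|y'|\le|q|+4M,\qquad|y'|\le|q|-t+2M\le|q|.$$
In particular $|y|+|z|\ge t-2M$. Put
$$\eta(s,t)=\sum e^{-s(|y|+|z|-4M)},$$
summed over $y\in B_Q(t)$ and $z\in\Ex$ with $|y|+|z|\ge t-2M$. The partial sums of $P_Q(s)$ over balls satisfy $P^{\le R}\le P^{\le t}+\eta(s,t)P^{\le R}$. Hence $\eta(s,t)<1$ implies $P_Q(s)<\infty$.

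For $Q=G$ we have $\eta(s,7M)\to0$ as $s\to\infty$, so $\delta_G<\infty$. For $s_1+\kappa\le s<\delta_Q$ we get
$$1\le\eta(s,t)\le e^{4M\delta_G+2M\kappa}\sum_{z\in\Ex}e^{-s_1|z|}\sum_{y\in B_Q(t)}e^{-s|y|-\kappa(t-|y|)}.$$
Now let $s\to\delta_Q$.
\end{proof}

Multiplying (H2) by $e^{-(s-\delta_Q)t}$ and integrating over $t\ge0$ gives
\begin{equation}\label{pole}
P_Q(s)\ge\frac{c_0\kappa}{s-\delta_Q}\qquad(s>\delta_Q\ge s_0).
\end{equation}

From here on the space $X$ plays no role, except in the last paragraph of Section \ref{S5} and in Section \ref{S6}. We use only that $|\cdot|$ is symmetric and subadditive with finite balls, and we prove the following.

\begin{thm}\label{abstract}
Let $G$ act acylindrically and non-elementarily on a hyperbolic Cayley graph $\Gamma$. If $\delta_G<\infty$ and (H1), (H2) hold, then for some $\varepsilon>0$ every number in $[\delta_G-\varepsilon,\delta_G]$ is the growth rate of a quotient of $G$.
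\end{thm}

The group $G$ has a maximal finite normal subgroup $K(G)$ \cite[Theorem 6.14]{DGO}. Passing to $G/K(G)$ preserves $\delta_G$ and each hypothesis, so we assume $K(G)=1$. Sections \ref{S3} and \ref{S4} use (H1), but neither (H2) nor the finiteness of $\delta_G$.

\section{A large rigid tree in $G$}\label{S3}
\subsection{Chains of cosets}
Since $K(G)=1$, there are pairwise non-commensurable loxodromic elements $f_1,f_2,f_3,h_1,h_2$, each generating its own maximal virtually cyclic subgroup \cite[Lemma 5.6]{Hull}. In this section a \emph{coset} is a left coset of one of these five cyclic groups, viewed in $\Gamma$. Cosets are uniform quasi-geodesics, and by acylindricity distinct cosets have uniformly bounded projections to each other. So there is $\theta>0$ such that, for cosets $Y\ne Y'$ and vertices $x,y$:
\begin{enumerate}
\item[(i)] $\pi_Y(x)$ and $\pi_Y(Y')$ have diameter at most $\theta$, and $d_Y(x,y)\le d_\Gamma(x,y)+\theta$;
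\item[(ii)] $\min\{d_Y(x,Y'),d_{Y'}(x,Y)\}\le\theta$;
\item[(iii)] if $d_Y(x,y)>\theta$, then $[x,y]$ passes within $\theta$ of $\pi_Y(x)$ and $\pi_Y(y)$;
\item[(iv)] at most $d_\Gamma(x,y)$ cosets $Y$ satisfy $d_Y(x,y)>\theta$.
\end{enumerate}

An \emph{$E$-chain} from $y_0$ to $x_{k+1}$ consists of cosets $Y_1,\dots,Y_k$ with $Y_i\ne Y_{i+1}$ and points $x_i,y_i\in Y_i$ such that
$$d_{Y_i}(y_{i-1},x_i)\le E,\qquad d_{Y_i}(y_i,x_{i+1})\le E,\qquad d_\Gamma(x_i,y_i)\ge2E+10\theta.$$

\begin{lemma}\label{chain}
In an $E$-chain the following hold.
\begin{enumerate}
\item[(a)] If $x\in\{y_0\}\cup Y_1\cup\dots\cup Y_{i-1}$, then $d_{Y_i}(x,y_{i-1})\le\theta$. The symmetric statement holds for points after $Y_i$. In particular the $Y_i$ are distinct, and non-consecutive ones are disjoint.
\item[(b)] Any other coset $Z$ satisfies $d_Z(y_0,x_{k+1})\le\max_id_Z(y_i,x_{i+1})+2\theta$.
\end{enumerate}
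\end{lemma}
\begin{proof}
(a) For $x\in Y_{i-1}$ use (i). For earlier $x$, induction gives $d_{Y_{i-1}}(x,Y_i)>\theta$, so $d_{Y_i}(x,Y_{i-1})\le\theta$ by (ii).

(b) By (a), $d_{Y_i}(y_0,x_{k+1})>2\theta$. So by (ii), for each $i$ we have $d_Z(y_0,Y_i)\le\theta$ or $d_Z(x_{k+1},Y_i)\le\theta$. Hence some $0\le i\le k$ satisfies both $d_Z(y_0,y_i)\le\theta$ and $d_Z(x_{i+1},x_{k+1})\le\theta$.
\end{proof}

\subsection{The alphabet}
Given $A\subset G$, a \emph{positive word} is a word in $A$ without inverses. A \emph{positive path} is a sequence $(p_i)$ in $G$ with $p_i^{-1}p_{i+1}\in A$.

\begin{prop}\label{alphabet}
For every $0<\beta<\delta_G$ there are a finite set $A\subset G$ and $\ell,\Lambda>0$ with the following properties.
\begin{enumerate}
\item $\sharp A\ge e^{\beta\ell}+7$, and $|a|\le\ell$, $\|a\|=\Lambda$ for all $a\in A$.
\item Positive paths satisfy $d_\Gamma(p_i,p_j)\ge0.99\Lambda|i-j|$.
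\item For every $R$ there is $D$ as follows. Suppose the endpoints of a positive path $(p_0,\dots,p_n)$, $n\ge2D$, are matched with those of a second positive path, at distance at most $R$. Then $p_0$ is matched with the initial point, and $(p_D,\dots,p_{n-D})$ is a subpath of the second path.
\end{enumerate}
In particular, distinct positive words represent distinct elements.
\end{prop}
\begin{proof}
\textbf{Step 1: many elements with bounded projections.} Fix $p$ with $\|f_i^p\|\ge12\theta$ for all $i$. Take $\beta<\beta'<\delta_G$ and a large $t$ with $\sharp B_G(t)\ge e^{\beta't}$. By (ii), each vertex $x$ satisfies $d_{\langle f_i\rangle}(1,x)\le\theta$ for at least two values of $i$. Hence there are $f=f_i$ and $B\subset B_G(t)\setminus\langle f\rangle$ such that $\sharp B\ge e^{\beta't}/4$ and $d_{\langle f\rangle}(1,b^{\pm1})\le\theta$ for $b\in B$.

Let $W_k$ be the set of elements $w=b_1f^p\cdots b_kf^p$ with $b_i\in B$. Such an expression gives a $\theta$-chain from $1$ to $w$, with $x_i=b_1f^p\cdots b_i$ and $y_i=x_if^p$. By (iv) and (H1), its $k$ cosets lie in a set of size $O(kt)$ determined by $w$. By Lemma \ref{chain}(a), $w$ and the set of cosets determine their order, and determine each $x_i$ up to boundedly many choices. So $w$ has at most $(C_1t)^k$ expressions, with $C_1$ independent of $t$ and $k$. Fixing $t$ large, we obtain $\beta''>\beta$ with
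$$\sharp W_k\ge e^{\beta''k(t+|f^p|)}\quad\text{for all }k,\qquad|w|\le k(t+|f^p|)\quad\text{for }w\in W_k.$$
By Lemma \ref{chain}(b) there is $E\ge\theta$, independent of $k$, such that $d_Z(1,w)\le E$ for all $w\in W_k$ and all cosets $Z$ of $\langle h_1\rangle$ and $\langle h_2\rangle$.

\textbf{Step 2: adding markers.} Fix $p'$ very large compared with $E$. The elements $h_2^{p'}wh_1^{p'}$, $w\in W_k$, have length at most $\ell=k(t+|f^p|)+|h_1^{p'}|+|h_2^{p'}|$. By (H1), $\|\cdot\|$ takes $O(k)$ values on them. Let $A$ consist of those with the most frequent value $\Lambda$. Then (1) holds for large $k$.

For a positive path put $Y_i^-=p_i\langle h_1\rangle$ and $Y_i^+=p_i\langle h_2\rangle$, so that $Y_i^-\cap Y_i^+=\{p_i\}$. The cosets $Y_0^+,Y_1^-,Y_1^+,\dots,Y_n^-$ form an $E$-chain from $p_0$ to $p_n$. It crosses each coset in the direction of increasing exponent. By Lemma \ref{chain}(a) and (i), $\Lambda\ge400\theta$ if $p'$ is large. By the same lemma and (iii), applied to $Y_i^+$, the geodesic $[p_j,p_{i+1}]$ passes within $2\theta$ of $p_i$ when $j<i$. Thus $d_\Gamma(p_j,p_{i+1})\ge d_\Gamma(p_j,p_i)+\Lambda-4\theta$, which gives (2).

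For (3), take $D$ so large that the $R$-balls about $p_0$ and $p_n$ are more than $\theta$ away from $Y_i^\pm$ when $D\le i\le n-D$. By (iii), matched endpoints have $\theta$-close projections to $Y_i^\pm$. The endpoints of the second path $(p'_j)$ therefore have projections more than $E+2\theta$ apart. By Lemma \ref{chain}(b), both $Y_i^-$ and $Y_i^+$ belong to its chain.

The direction of crossing shows that $p_0$ is matched with the initial point. By Lemma \ref{chain}(a), the cosets $Y_i^\pm$ then occur in the same order in both chains. Since $Y_i^-$ and $Y_i^+$ meet, they are consecutive in the second chain, so they are its two cosets at some vertex $p'_j$. Hence $p_i=p'_j$. Here $j$ increases with $i$, and it does so by steps of $1$ because of (2).

For the last assertion, add $D$ letters at both ends of the two words and apply (3) with $R=0$.
\end{proof}

\subsection{Projections to positive lines}
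Fix $A$. From now on, constants implicit in $O(\cdot)$ may depend on $G$, its length function, $\Gamma$ and $A$, but never on the relators or their scales.

A \emph{line} is a bi-infinite positive path $\alpha=(p_i)$, up to shift of indices. Let $\pi_\alpha(x)\in\mathbb Z$ now denote the least index of a vertex nearest to $x$, and put $d_\alpha(x,y)=|\pi_\alpha(x)-\pi_\alpha(y)|$. These maps are equivariant and coarsely Lipschitz. Hyperbolicity gives a constant $D_0$ for which (P1) below holds. \emph{Near} will mean within $D_0$. Property (P2) follows from (P1) and Proposition \ref{alphabet}(3).
\begin{enumerate}
\item[(P1)] All points of $[x,y]$ project between $\pi_\alpha(x)$ and $\pi_\alpha(y)$, up to $O(1)$. If $d_\alpha(x,y)\ge D_0$, then $[x,y]$ passes, in order, near all vertices with index in this range, and
$$d_\Gamma(x,y)\ge d_\Gamma(x,\alpha)+0.99\Lambda\,d_\alpha(x,y)+d_\Gamma(y,\alpha)-O(1).$$
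\item[(P2)] For lines $\alpha,\alpha'$, any two indices in $\pi_\alpha(\alpha')$ either differ by $O(1)$, or are within $O(1)$ of the two ends of a common subpath of $\alpha$ and $\alpha'$.
\end{enumerate}
Fix a large $D_1$. For a geodesic $\gamma$, let $V(\gamma)$ be the set of middle vertices of positive paths with $2D_1$ letters whose vertices are all near $\gamma$.
\begin{enumerate}
\item[(P3)] Any ball of radius $R$ contains $O(R+1)$ points of $V(\gamma)$. If $\gamma=[x,y]$ and $d_\alpha(x,y)\ge D_0$, then $V(\gamma)$ contains each vertex of $\alpha$ whose index lies between $\pi_\alpha(x)$ and $\pi_\alpha(y)$ and is at least $D_1$ from both.
\end{enumerate}
The second statement follows from (P1). For the first, let $p,p'\in V(\gamma)$ be near the same point of $\gamma$. The middle half of the path through $p$ stays within a distance independent of $D_1$ of the path through $p'$. By Proposition \ref{alphabet}(3), $p$ lies on the latter path. Given $p'$ and its path, this leaves $O(1)$ choices for $p$.

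\section{Small cancellation quotients and ladders}\label{S4}
\subsection{Relators}
Put $m=10^5$. Reserve five letters $\mathsf a,\mathsf b,\mathsf e_1,\mathsf e_2,\mathsf e_3$ of $A$. Let $A_0$ be the set of remaining letters and $L=\sharp A_0\ge\max\{2,e^{\beta\ell}\}$. A \emph{relator of scale $j$} is a positive word
$$r=\sigma_{j,1}w_1\,\sigma_{j,2}w_2\cdots\sigma_{j,m}w_m,\qquad\sigma_{j,i}=\mathsf a\,\mathsf b^{mj+i}\mathsf a,$$
whose \emph{blocks} $w_i$ are words of length $j^2$ in $A_0$. It has $n_j=mj^2+O(j)$ letters.

A finite set $I$ of relators is \emph{admissible} if all its scales are at least $j_0$, and any two of its relators of the same scale have different $i$-th blocks for every $i$. The constant $j_0$ will be enlarged finitely many times, independently of $I$. Let $N_I$ be the normal closure of $I$ and $Q_I=G/N_I$.

An \emph{axis} of $I$ is a line $\alpha$ with periodic label $r^\infty$, $r\in I$. We write $n_\alpha$ for the number of letters of $r$, and $\rho_\alpha\in N_I$ for the conjugate of $r$ that shifts $\alpha$ by one period.

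A subword of $r^\infty$ with $2j^2+O(j)$ letters contains some $\sigma_{j,i}w_i$, which determines $r$ and the position in $r$. So a common subpath of distinct axes $\alpha,\alpha'$ has at most $3\cdot10^{-5}\min\{n_\alpha,n_{\alpha'}\}$ letters. By (P2),
\begin{equation}\label{piece}
\diam\pi_\alpha(\alpha')\le10^{-4}\min\{n_\alpha,n_{\alpha'}\}.
\end{equation}

We use Olshanskii's version of Greendlinger's lemma \cite{Ols}, in the form that Osin gives for arbitrary alphabets.

\begin{thm}[{\cite[Lemma 4.4]{Os1}}]\label{osin}
Let $H$ be a group with a hyperbolic Cayley graph. For $\lambda\in(0,1]$, $c\ge0$ and $\mu\in(0,1/16]$ there are $\epsilon$ and $\rho$ with the following property. Let $\mathcal R$ be a set of $(\lambda,c)$-quasi-geodesic reduced words of length at least $\rho$, closed under inversion and cyclic shifts. Suppose that whenever prefixes $U,U'$ of $R,R'\in\mathcal R$ satisfy $U'=YUZ$ in $H$, with $Y,Z$ of length at most $\epsilon$, either $YRY^{-1}=R'$ in $H$, or both $U$ and $U'$ are shorter than $\mu\,\mathrm{len}(R)$.

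Then every geodesic word representing a nontrivial element of the normal closure of $\mathcal R$ has a subword equal in $H$ to $YUZ$. Here $Y,Z$ have length at most $\epsilon$, and $U$ is a subword of some $R\in\mathcal R$ of length greater than $(1-13\mu)\mathrm{len}(R)$.
\end{thm}

The constants can be chosen uniformly over a family of groups with a common hyperbolicity constant. Indeed, apply the theorem once to their free product and retract to a factor.

\begin{lemma}\label{green}
Let $I$ be admissible.
\begin{enumerate}
\item If $x\ne y$ and $x^{-1}y\in N_I$, then $d_\alpha(x,y)\ge0.99n_\alpha$ for some axis $\alpha$.
\item If $d_\alpha(x,y)\ge0.51n_\alpha$ and $d_\alpha(x,\rho_\alpha^iy)\le n_\alpha/2$, then $d_\Gamma(x,\rho_\alpha^iy)<d_\Gamma(x,y)$.
\item For each $r\in I$ there is a homomorphism $\phi:N_I\to\mathbb F_2[Q_I]$ which kills the conjugates of the other relators and sends $grg^{-1}$ to the basis vector $[\bar g]$.
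\end{enumerate}
\end{lemma}
\begin{proof}
(1) Spell each letter of $A$ by a fixed geodesic word of $\Gamma$. The generating set is symmetric, so we can avoid formal inverses. The relators become cyclically reduced $(0.99,4\Lambda)$-quasi-geodesic words. We check the hypothesis of Theorem \ref{osin} for their cyclic shifts and inverses, with $\mu=10^{-4}$.

Suppose $U'=YUZ$, and one of $U,U'$ has length at least $\mu\,\mathrm{len}(R)$. The path labelled $U$ from $Y$ and the path labelled $U'$ from $1$ run along axes $\alpha$ and $\alpha'$. By Proposition \ref{alphabet}(3), they run in the same direction and share at least $0.9\mu n_\alpha$ letters. Thus $\alpha=\alpha'$ and $YRY^{-1}=\rho_\alpha^{\pm1}=R'$. Now (1) follows from the theorem.

(2) This follows from (P1), since $0.99\cdot0.51>1/2$ and
$$d_\Gamma(x,\rho_\alpha^iy)\le d_\Gamma(x,\alpha)+\Lambda n_\alpha/2+d_\Gamma(y,\alpha).$$

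(3) Let $\mathbb M=\mathbb F_2[Q_I]$ and $G^*=\mathbb M\rtimes G$, where $G$ acts by left multiplication. Generate $G^*$ by $\mathbb M$ and the preimages of the generators of $\Gamma$. Its Cayley graph is $(1,1)$-quasi-isometric to $\Gamma$, so it is uniformly hyperbolic. Keep the spelled relators, except that the first generator $x$ in $r$ is replaced by $[1]x$.

The group $N_I$ centralizes $\mathbb M$. Consider a bi-infinite path reading the modified $r$ periodically, above the axis on which $r$ starts at $g$. The element that shifts it by one period is $[\bar g]\,grg^{-1}$, which depends only on the axis. For the other relators the shifting element is $\rho_\alpha$ itself. The verification in (1) therefore applies unchanged in $G^*$.

By Theorem \ref{osin}, nontrivial elements of the normal closure $N^*$ of the modified relators have word length greater than $1$. So $N^*\cap\mathbb M=1$. Hence $N^*\le\mathbb M\times N_I$ is the graph of the required homomorphism.
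\end{proof}

\subsection{Ladders}
An axis $\alpha$ is \emph{heavy} on a geodesic $[x,y]$ if $d_\alpha(x,y)\ge0.3n_\alpha$. The geodesic is \emph{reduced} if $d_\alpha(x,y)\le0.6n_\alpha$ for all axes.

For each $q\in Q_I$ fix a lift $\hat q$ with $\|\hat q\|=\|q\|$, and a geodesic $\gamma_q=[1,\hat q]$. By Lemma \ref{green}(2), $d_\alpha(1,\hat q)<0.51n_\alpha$ for all axes, so $\gamma_q$ is reduced.

The next lemma is a coarse analogue of Strebel's description of bigons \cite{St}.

\begin{lemma}\label{ladder}
Let $\gamma=[1,g]$ and $\gamma'=[1,g']$ be reduced, with $g'\in N_Ig$. There are axes $\alpha_1,\dots,\alpha_l$, with $\alpha_i\ne\alpha_{i+1}$, and elements $z_0=1$, $z_i=\rho_{\alpha_i}^{\pm1}z_{i-1}$, such that $g_i=z_ig'$ and $\gamma_i=z_i\gamma'$ satisfy:
\begin{enumerate}
\item $g_l=g$;
\item $\alpha_i$ is heavy on $\gamma$, $\gamma_{i-1}$ and $\gamma_i$;
\item if $1\le i<l$ and $x\in\gamma_i$ is near $\alpha_i$, then $\alpha_{i+1}$ is heavy on $[x,g_i]\subset\gamma_i$.
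\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction, requiring also that $d_{\alpha_i}(g,g_i)\le n_{\alpha_i}/2$ for $i\ge1$. Suppose $g_i\ne g$. Lemma \ref{green}(1) gives an axis $\alpha$, of period $n$, with $d_\alpha(g,g_i)\ge0.99n$. It differs from $\alpha_i$ by the extra requirement.

Take any $x_0\in\gamma$ and $x\in\gamma_i$ near $\alpha_i$; if $i=0$, take $x_0=x=1$. By \eqref{piece} and reducedness,
$$d_\alpha(x_0,x)\le10^{-4}n+O(1),\qquad d_\alpha(g,x_0),\ d_\alpha(x,g_i)\le0.6n+O(1).$$
So both $d_\alpha(g,x_0)$ and $d_\alpha(x,g_i)$ are at least $0.38n$, and $d_\alpha(g,g_i)\le1.21n$.

Put $\alpha_{i+1}=\alpha$, and choose the sign so that $d_\alpha(g,g_{i+1})\le n/2$. Then (3) holds, and so does (2) because $\rho_\alpha$ preserves $\alpha$. By Lemma \ref{green}(2), $d_\Gamma(g,g_{i+1})<d_\Gamma(g,g_i)$, so the process stops.
\end{proof}

\subsection{An extension lemma in the quotients}
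The following is a version, uniform in $I$, of the extension lemma of \cite{Y2}.

\begin{lemma}\label{extend}
There are a set $F\subset G$ of three elements and a constant $C_2$ as follows. For each admissible $I$ and all $c,y\in Q_I$ one can choose $f(c,y)\in F$ so that:
\begin{enumerate}
\item $\|c\,f(c,y)\,y\|>\|c\|$;
\item for all $q\in Q_I$ and $t\ge0$, at most $C_2(t+1)$ pairs $(c,y)$ with $|y|\le t$ satisfy $c\,f(c,y)\,y=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\{\mathsf e_1^T,\mathsf e_2^T,\mathsf e_3^T\}$, where $T$ is a large even integer chosen before $j_0$. In this proof the terms $O(1)$ do not depend on $T$.

By (P2), the three lines through $1$ labelled $\mathsf e_i^\infty$ have bounded projections to each other. So any point projects within $O(1)$ of the vertex $1$ on at least two of them. Choose $\mathsf e=\mathsf e_i$ for which this holds for both $\hat c^{-1}$ and $\hat y$. Put $f(c,y)=\mathsf e^T$, $g=\hat c\,\mathsf e^T\hat y$ and $q=\bar g$. Let $\lambda$ be the line labelled $\mathsf e^\infty$ with $\hat c$ at index $0$. Then $[1,\hat c]$ projects to $O(1)$ on $\lambda$, and $[\hat c\,\mathsf e^T,g]$ projects to $T+O(1)$.

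No relator contains $\mathsf e$, so $\diam\pi_\lambda(\alpha)=O(1)$ for every axis $\alpha$. Thus no axis is near both of these segments, and $d_\alpha(1,g)\le0.51n_\alpha+O(T)$. Hence $\gamma=[1,g]$ is reduced. Apply Lemma \ref{ladder} to $\gamma$ and $\gamma'=\gamma_q$.

Outside a subsegment of length $O(T)$, the points of $\gamma$ project within $O(1)$ of $0$ or $T$. Each $\alpha_i$ follows $\gamma$ for much longer than this, so $\pi_\lambda(\alpha_i)$ lies within $O(1)$ of $0$ or of $T$. Put $\alpha_0=\{1\}$ and $\alpha_{l+1}=\{g\}$. For some $0\le i\le l$, the set $\alpha_i$ projects close to $0$ and $\alpha_{i+1}$ close to $T$. The geodesic $\gamma_i$ passes near $\alpha_i$ and later near $\alpha_{i+1}$. By (P1) and (P3), it passes within $O(1)$ of $\hat c$ and later of $\hat c\,\mathsf e^T$, and $\hat c\,\mathsf e^{T/2}\in V(\gamma_i)$.

The image of $\gamma_i=z_i\gamma_q$ in $Q_I$ is a geodesic from $1$ to $q$. Therefore $\|q\|\ge\|c\|+0.99\Lambda T-O(1)$, which proves (1). Moreover, $c\,\mathsf e^{T/2}$ is the image of a point of $V(\gamma_q)$ within $\|y\|+O(T)$ of $\hat q$. By (P3) and (H1), there are $O(t+T)$ such points. That point and $\mathsf e$ determine $c$ and $y$, which proves (2).
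\end{proof}

\section{The cost of one relator}\label{S5}
We now assume all hypotheses of Theorem \ref{abstract}, and choose $\beta$ so that
\begin{equation}\label{beta}
e^{\delta_G\ell}\le L^{1+1/(2m)}.
\end{equation}
Let $b_0=\max_{f\in F}|f|$. For admissible $I$ and $Q=Q_I$, Lemma \ref{extend}(2) gives
$$\sharp B_Q(t')\,\sharp B_Q(t)\le C_2(t+1)\,\sharp B_Q(t'+t+b_0).$$
Iterating this, we obtain a constant $C_3$, independent of $I$, with
\begin{equation}\label{upperball}
\sharp B_Q(t)\le C_3(t+1)e^{\delta_Qt}.
\end{equation}
Supermultiplicativity arguments of this kind appear in \cite{FS,DY1}. Set
$$\Delta_j=L^{-(m/2-1/4)j^2},\qquad M_j=\lfloor L^{j^2}/2m\rfloor.$$

\subsection{Some relator costs little}
\begin{prop}\label{small}
Let $j\ge j_0$. Let $I$ be admissible, with all scales at most $j$, at most $M_j$ relators of scale $j$, and $\delta_{Q_I}\ge s_0$. Then there is a relator $r\notin I$ of scale $j$ such that $I'=I\cup\{r\}$ is admissible and
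$$\delta_{Q_I}-\delta_{Q_{I'}}\le\Delta_j.$$
\end{prop}
\begin{proof}
Write $Q=Q_I$, $Q'=Q_{I'}$ and $n=n_j$. For $q\in Q$, let $\hat V(q)$ be the union of $V(\gamma_q)$ with the set of vertices which are within $\Lambda n$ of $\gamma_q$ and lie on an axis of $I$ heavy on $\gamma_q$. This set does not depend on $r$.

Say that $r$ \emph{hits} $q$ if, for some $p,p'\in\hat V(q)$, the element $p^{-1}p'$ is represented by a subword of $r^\infty$ whose length is between $n/2-j^2/8$ and $n$. Say that $r$ is \emph{good} if $r\notin I$, the set $I'$ is admissible, and no word of length $\lceil j^2/20\rceil$ occurs in $r^\infty$ at two positions that differ modulo $n$.

\textbf{Step 1: if $r$ is good, then $Q\to Q'$ is injective on the elements not hit by $r$.} Suppose $q,q'$ are not hit and have the same image. By (P3), every axis $\alpha$ of $r$ satisfies
\begin{equation}\label{half}
d_\alpha(1,\hat q),\ d_\alpha(1,\hat q')\le n/2-j^2/8+O(1).
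\end{equation}
So $\gamma=\gamma_q$ and $\gamma'=\gamma_{q'}$ are reduced for $I'$, and Lemma \ref{ladder} applies. If no $\alpha_i$ is an axis of $r$, then $z_l\in N_I$ and $q=q'$. Suppose instead that $\alpha=\alpha_i$ is an axis of $r$.

Take $x\in\gamma_{i-1}$ near $\alpha_{i-1}$, or $x=1$ if $i=1$. Put $a=\pi_\alpha(x)$ and $b=\pi_\alpha(g_i)$. We have $b=\pi_\alpha(g_{i-1})\pm n$. Applying \eqref{half} to the translate $z_{i-1}^{-1}\alpha$ gives $d_\alpha(x,g_{i-1})<n/2$. Hence
$$|a-b|>n/2.$$

Each of $a,b$ lies within $O(1)$ of $\pi_\alpha(\gamma)$, or of $\pi_\alpha(\alpha')$ for an axis $\alpha'\ne\alpha$ heavy on $\gamma$. For $a$ this is clear, with $\alpha'=\alpha_{i-1}$ when $i>1$. For $b$ it is clear when $i=l$. When $i<l$, choose $x'\in\gamma_i$ near the vertex of $\alpha$ of index $b$. By Lemma \ref{ladder}(3), $\alpha_{i+1}$ passes near $[x',g_i]$, and this whole segment projects to $b+O(1)$. So we can take $\alpha'=\alpha_{i+1}$.

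We claim that each of $a,b$ is within $j^2/20+O(1)$ of the index of a vertex of $\alpha$ in $\hat V(q)$. Since $\alpha$ is heavy on $\gamma$, (P3) settles the case of an index within $O(1)$ of $\pi_\alpha(\gamma)$. In the other case, note that $\pi_\alpha(\alpha')$ comes within $O(1)$ of $\pi_\alpha(\gamma)$, because $\alpha'$ passes near $\gamma$. There are two possibilities.
\begin{itemize}
\item $\diam\pi_\alpha(\alpha')\le j^2/20+O(1)$. Then (P3) again proves the claim. By goodness and (P2), this covers every axis $\alpha'$ of $r$.
\item Otherwise $\alpha'$ is an axis of $I$. By (P2), it shares with $\alpha$ a vertex whose index is within $O(1)$ of the given one. By \eqref{piece}, that vertex is within $\Lambda n$ of $\gamma$, so it lies in $\hat V(q)$.
\end{itemize}
The two vertices obtained are at least $n/2-j^2/10-O(1)$ letters apart. By \eqref{piece} and \eqref{half}, they are at most $n$ letters apart. So $r$ hits $q$, a contradiction.

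\textbf{Step 2: choosing $r$.} Choose the letters of the blocks of $r$ independently and uniformly in $A_0$. The probability that, for some $i$, the $i$-th block equals that of a relator of scale $j$ in $I$ is at most $mM_jL^{-j^2}\le1/2$.

A repeated word at two given positions imposes $\lceil j^2/20\rceil$ equalities between letters. Since $\lceil j^2/20\rceil<n/2$, these equalities form a forest on $\mathbb Z/n$. All but $O(j)$ of them involve only random letters. So the probability of a repetition is at most $n^2L^{-j^2/20+O(j)}$, which tends to $0$.

Next put $t=L^{(m/2-1/6)j^2}$ and let $q\in B_Q(t)$. By (H1), $\gamma_q$ has length $O(t)$. Each heavy axis of $I$ follows $\gamma_q$ along a subsegment of length $O(n)$. By \eqref{piece}, the midpoints of these subsegments are at least $1$ apart. Each such axis contributes $O(n)$ points to $\hat V(q)$, all within $O(n)$ of the midpoint. Together with (P3), this shows that $\hat V(q)$ has $O(nt)$ points, of which $O(n^2)$ lie in any ball of radius $\Lambda n$.

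Thus $O(n^3t)$ pairs $(p,p')$ can witness a hit. Each pair determines at most one positive word. If this word has an allowed length, its occurrence at a given position of $r$ prescribes at least $(m/2-1/8)j^2-O(j)$ random letters. Hence
$$\Pr[r\text{ hits }q]\le O(n^4t)\,L^{-(m/2-1/8)j^2+O(j)}\le L^{-j^2/24+O(j)}.$$
Give each $q\in B_Q(t)$ the weight $e^{-(\delta_Q-\kappa)|q|}$. By Markov's inequality, if $j_0$ is large, there is a good $r$ which hits at most half of the total weight.

\textbf{Step 3: comparing growth.} By (H2) the total weight is at least $c_0e^{\kappa t}$. Lengths do not increase in $Q'$, and $\delta_Q>\kappa$. So Step 1 and \eqref{upperball}, summed over annuli of width one, give
$$\frac{c_0}2e^{\kappa t}\le\sum_{q\in B_{Q'}(t)}e^{-(\delta_Q-\kappa)|q|}\le O(t^2)\max\big\{1,e^{(\kappa-\delta_Q+\delta_{Q'})t}\big\}.$$
For large $t$ this forces $\delta_Q-\delta_{Q'}=O(t^{-1}\log t)$, which is at most $\Delta_j$.
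\end{proof}

\subsection{Every relator has a definite cost}
Let $\mathcal F$ be a finite family of finitely supported vectors over $\mathbb F_2$. A finite set $S$ of coordinates is \emph{strongly shattered} if $\mathcal F$ contains a translate of the subspace spanned by the basis vectors in $S$. We recall the reverse Sauer inequality with its proof.

\begin{lemma}[see \cite{BR}]\label{sauer}
The family $\mathcal F$ strongly shatters at most $\sharp\mathcal F$ sets.
\end{lemma}
\begin{proof}
This is clear if $\sharp\mathcal F\le1$. Otherwise split $\mathcal F$ into nonempty parts $\mathcal F_0,\mathcal F_1$ according to the value of some coordinate $x$. Let $S$ be strongly shattered by $\mathcal F$. If $x\notin S$, then $S$ is strongly shattered by at least one part. If $x\in S$, then $S\setminus\{x\}$ is strongly shattered by both. The count for $\mathcal F$ is thus at most the sum of the counts for the parts, and we conclude by induction.
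\end{proof}

\begin{prop}\label{large}
Let $I'=I\sqcup\{r\}$ be admissible, with $r$ of scale $j$ and $\delta_{Q_{I'}}\ge s_0$. Then
$$\delta_{Q_I}-\delta_{Q_{I'}}\ge L^{-(m/2+1/4)j^2-O(j)}.$$
\end{prop}
\begin{proof}
Write $Q=Q_I$ and $Q'=Q_{I'}$. Split $r=uv$ into two words with at most $(n_j+1)/2$ letters each, and put $b=b_0+\ell(n_j+1)/2$.

Let $\phi:N_{I'}\to\mathbb F_2[Q']$ be given by Lemma \ref{green}(3) for $r$. Fix a set-theoretic section $\varsigma:Q'\to G$ and define $\Phi(g)=\phi(g\,\varsigma(\bar g)^{-1})$. Then $\Phi(zg)=\phi(z)+\Phi(g)$ for $z\in N_{I'}$. Since $\phi$ kills $N_I$, the function $\Phi$ descends to $Q$.

Given a tuple $\mathbf x=(x_1,\dots,x_k)$ in $Q'$, use Lemma \ref{extend} in $Q'$ to define
$$c_0=1,\qquad\tau_i=f(c_{i-1},x_iu),\qquad c_i=c_{i-1}\tau_ix_iu,$$
and put $S(\mathbf x)=\{c_1u^{-1},\dots,c_ku^{-1}\}\subset Q'$. The numbers $\|c_i\|$ increase strictly. So $S(\mathbf x)$ has $k$ elements and determines the sequence $(c_i)$. It therefore comes from at most $3^k$ tuples.

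Choose lifts $\tilde x_i\in G$ with $|\tilde x_i|=|x_i|$. For $J\subset\{1,\dots,k\}$ let
$$g_J=\tau_1\tilde x_1u_1\cdots\tau_k\tilde x_ku_k,\qquad u_i=\begin{cases}v^{-1}&i\in J,\\u&i\notin J.\end{cases}$$
Then $|g_J|\le\sum|x_i|+kb$. Since $v^{-1}=r^{-1}u$, adding $i$ to $J$ multiplies $g_J$ on the left by a conjugate of $r^{-1}$. The conjugator is the prefix ending in $\tilde x_i$, whose image in $Q'$ is $c_iu^{-1}$. Hence
$$\Phi(g_J)=\Phi(g_\varnothing)+\sum_{i\in J}[c_iu^{-1}].$$
So the family $\Phi(B_Q(t))$ strongly shatters $S(\mathbf x)$ whenever $\sum|x_i|+kb\le t$. By Lemma \ref{sauer},
$$\sharp B_Q(t)\ge\sum_{k\ge1}3^{-k}\,\sharp\Big\{\mathbf x\in(Q')^k:\sum|x_i|+kb\le t\Big\}.$$
Multiplying by $se^{-st}$ and integrating over $t\ge0$ gives
$$P_Q(s)\ge\sum_{k\ge1}\big(\tfrac13e^{-sb}P_{Q'}(s)\big)^k.$$
For $s>\delta_Q$ the left side is finite, so $P_{Q'}(s)<3e^{sb}$. Apply \eqref{pole} to $Q'$ and let $s$ decrease to $\delta_Q$. We get
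$$\delta_Q-\delta_{Q'}\ge\tfrac13c_0\kappa\,e^{-\delta_Gb}.$$
The result follows from \eqref{beta} and $n_j=mj^2+O(j)$.
\end{proof}

\subsection{Reaching a prescribed rate: end of the proofs}
\begin{proof}[Proof of Theorem \ref{abstract}]
Let $\Delta'_j$ be the lower bound in Proposition \ref{large}. Then
$$M_j\Delta'_j\ge L^{-(m/2-3/4)j^2-O(j)},\qquad\Delta_{j-1}\le L^{-(m/2-1/4)j^2+O(j)}.$$
Enlarge $j_0$ so that $M_j\Delta'_j\ge\Delta_{j-1}$ for all $j\ge j_0$, and so that $\varepsilon=\Delta_{j_0-1}$ is at most $\delta_G-s_0$. Fix $\xi\in[\delta_G-\varepsilon,\delta_G)$.

We construct admissible sets $\varnothing=I_{j_0-1}\subset I_{j_0}\subset\cdots$, where $I_j$ has scales at most $j$ and
\begin{equation}\label{greedy}
0<\delta_{Q_{I_j}}-\xi\le\Delta_j.
\end{equation}
This holds for $j=j_0-1$. Given $I_{j-1}$, add relators of scale $j$ one at a time using Proposition \ref{small}, as long as the growth rate exceeds $\xi+\Delta_j$. After each addition the growth rate is still greater than $\xi\ge s_0$. Fewer than $M_j$ additions take place. Otherwise, by Proposition \ref{large}, the first $M_j$ would lower the rate by at least $\Delta_{j-1}$, contradicting \eqref{greedy} for $j-1$. So the process stops at a set $I_j$ satisfying \eqref{greedy}.

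Let $Q=G/\bigcup_jN_{I_j}$. Clearly $\delta_Q\le\xi$. For fixed $t$ and large $j$, the ball $B_Q(t)$ coincides with that of $Q_{I_j}$, lengths included, because $B_G(t)$ is finite. Passing to the limit in (H2) gives
$$\sum_{q\in B_Q(t)}e^{-\xi|q|-\kappa(t-|q|)}\ge c_0\qquad(t\ge0).$$
Integrating over $t$ shows that $P_Q(\xi)=\infty$. Hence $\delta_Q=\xi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Take $M$ and $\Gamma$ from Lemma \ref{graph}, so that (H1) holds. By Lemma \ref{lower} and Theorem \ref{abstract}, it suffices to show that $\delta(\Ex)<\delta_G$. In the cocompact case $\Ex$ is finite, and there is nothing to prove.

In the growth tight case, apply Sections \ref{S3} and \ref{S4} to $G/K(G)$, with any $\beta<\delta_G$; they use only (H1). Take a single relator of very large scale. Its normal closure is infinite. By Lemma \ref{green}(1), the nontrivial elements of this closure have $\|\cdot\|$-length greater than the diameter of $\Ex$ in $\Gamma$. So $\Ex$ maps at most $\sharp K(G)$-to-one into a proper quotient $Q$ of $G$. Therefore $\delta(\Ex)\le\delta_Q<\delta_G$.
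\end{proof}

\begin{rmk}
By \eqref{greedy}, the quotients of $G$ by finitely many relators already have growth rates dense in $[\delta_G-\varepsilon,\delta_G]$.
\end{rmk}

\section{Products of group actions}\label{S6}
\subsection{Proof of Theorem \ref{product}}
Let $Q_i$ be a quotient of $G_i$, and choose $M$ with $N_M(G_io_i)=X_i$. Cutting geodesics shows that $t\mapsto\log\sharp B_{Q_i}(t+2M)$ is subadditive. Thus $\sharp B_{Q_i}(t)=e^{\delta_{Q_i}t+o(t)}$.

The $L^p$-ball of radius $t$ in $\prod Q_i$ contains every product of balls whose radius vector has $L^p$-norm at most $t$. It is covered by polynomially many such products with norm at most $t+n$. So, as in \cite[Proposition 5.1]{CT}, the growth rate of $\prod Q_i$ is the dual norm of $(\delta_{Q_1},\dots,\delta_{Q_n})$.

For $\tau<1$ close enough to $1$, Theorem \ref{main2} provides quotients with $\delta_{Q_i}=\tau\delta_{G_i}$ for all $i$. Their kernels are infinite, since finite kernels preserve the growth rate. Their product has growth rate $\tau\delta_G$. \qed

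\subsection{A free product with only two quotient growth rates}\label{example}
Let $H_0=1$ and $H_n=\mathrm{Alt}(n+4)$ for $n\ge1$. The union $H=\bigcup H_n$ is simple. Put $\ell_0=0$ and $\ell_n=\log(n^2\sharp H_n)$. Form a ray of groups with vertex groups $H_n$, whose $n$-th edge has group $H_{n-1}$ and length $(\ell_n-\ell_{n-1})/2$. Attach a loop of length $R$ at the initial vertex.

The fundamental group $G=H*\mathbb Z$ acts properly on the Bass--Serre tree $X$, which is a proper space, and the generator of $\mathbb Z$ is contracting. Take the basepoint above the initial vertex. Elements of $H_n\setminus H_{n-1}$ have length $\ell_n$, and lengths add over syllables.

The series $\sum_{g\in H}e^{-s|g|}$ converges exactly for $s\ge1$. For large $R$ it follows that $P_G(1)<\infty$, so $\delta_G=1$. A quotient of $G$ either contains $H$ and has growth rate $1$, or kills $H$ and is cyclic. Thus $\Spec(G,X)=\{0,1\}$.

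\end{document}
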